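\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\id}{\mathsf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Replica Symmetry Breaking in Heisenberg Spin Glasses under Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite range Heisenberg spin glass with Dzyaloshinski-Moriya interactions of relative strength $d$ is studied rigorously in a uniform field. For every $d<1$, replica symmetry is broken at low temperature however strong the field, whereas at $d=1$ a finite field restores it at all temperatures. For $d=0$ the Gabay-Toulouse condition is proved to be necessary and sufficient for the paramagnetic solution to minimise the Parisi functional, at every field. For strong and for weak fields we also exclude a competing quadrupolar transition, so that the Gabay-Toulouse line is the exact phase boundary.
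\end{abstract}

\maketitle

Whether spin glass order survives a magnetic field is the standard test between replica symmetry breaking (RSB) \cite{parisi} and the droplet picture \cite{FH}. For Ising spins with infinite range interactions the answer is now a theorem. Toninelli \cite{toninelli} proved RSB below the de Almeida-Thouless line \cite{AT}, and Lopatto \cite{lopatto} recently proved replica symmetry (RS) everywhere above it; see also \cite{KN}.

For Heisenberg spins the position is less secure. Petit, Fruchter and Campbell \cite{PFC} found that the onset of torque withstands strong fields when the Dzyaloshinski-Moriya (DM) anisotropy is weak, and much less well when it is strong. They took this as evidence for RSB in a field. The theoretical support comes from simulations \cite{kawamura}, and from replica calculations of the Gabay-Toulouse (GT) line \cite{GT,CSG,LRT} and of its modification by anisotropy \cite{KS}. Such calculations test local stability, and cannot exclude an earlier discontinuous transition. On the rigorous side there are a Parisi formula for vector spins \cite{panchenko,chen} and RS at sufficiently high temperature \cite{CI}. We know of no proof that locates the Heisenberg transition, or that establishes RSB with DM interactions in an arbitrary field. We address both questions for the infinite range model.

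We take $N$ unit vectors with
\begin{equation}
\mathcal H=-\frac1{\sqrt N}\sum_{i<j}\big[J_{ij}\,\bS_i\cdot\bS_j+d\,\mathbf D_{ij}\cdot(\bS_i\times\bS_j)\big]-H\sum_i\be\cdot\bS_i .
\end{equation}
The $J_{ij}$ and the components of the $\mathbf D_{ij}$ are independent standard Gaussians, and $0\le d\le1$. The unit vector $\be$ is along $z$, and $H>0$. We write $\beta=1/T$, $h=\beta H$ and $u=\be\cdot\bS$. The measure $d\bS$ is uniform and normalised. For matrices, $A\cdot B=\tr A^TB$ and $|A|^2=A\cdot A$.

Two configurations have overlap matrix $R=N^{-1}\sum_i\bS_i\bS_i'^{\,T}$. Up to a constant their energies have covariance $N\|R\|^2/2$, where
\[
\|R\|^2=R\cdot\Gamma R,\qquad \Gamma R=R+d^2\big[(\tr R)\id-R^T\big].
\]
The operator $\Gamma$ preserves positive semidefinite matrices, and its eigenvalues are $1-d^2$, $1+d^2$ and $1+2d^2$.

Let $f=\lim N^{-1}\E\ln Z$. For a symmetric matrix $P$, let $f(P)$ be the same limit with the extra weight $\exp(-N\beta^2\|R(\bS,\bS)-P\|^2/4)$, which pins the quadrupole tensor $R(\bS,\bS)$ near $P$. Covering the possible tensors by small balls and using Gaussian concentration gives $f=\max_Pf(P)$.

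The pinning weight is the self-overlap correction of \cite{chen}, together with a one-site term. As $\|R\|^2$ is convex, Theorem 1.1 of \cite{chen} identifies $f(P)$ with the infimum of the Parisi functional over increasing paths of positive semidefinite matrices. On a constant path $Q\succeq0$ this functional is
\begin{equation}
\Phi(P,Q)=\E\ln Z_1(\by,K)-\frac{\beta^2}4\big(\|P\|^2-\|Q\|^2\big),\qquad
Z_1(\by,K)=\int e^{\by\cdot\bS+\bS\cdot K\bS/2}\,d\bS ,
\label{Phi}
\end{equation}
with $\by\sim\mathcal N(h\be,\beta^2\Gamma Q)$ and $K=\beta^2\Gamma(P-Q)$. We say that the system is RS if $f=f(P)=\Phi(P,Q)$ for some $P$ and $Q$. Otherwise no constant path is optimal at any maximising $P$, and we say that there is RSB.

For $d=0$ the candidate paramagnetic state is built from the one-site law $\nu_y\propto e^{yu-cu^2/2}d\bS$ with $y\sim\mathcal N(h,\beta^2q)$. Put $m=\la u\ra$ and $v=\la S_x^2\ra$. A prime on a one-site average denotes $\partial_y$, so $m'$ is the variance of $u$. A \emph{paramagnetic solution} is a pair $(q,c)$ with $c\ge0$ and
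\begin{equation}
q=\E m^2,\qquad c=\beta^2(\chi_T-\chi_L),\qquad \chi_T=\E v,\quad\chi_L=\E m'.
\label{para}
\end{equation}
To it correspond $Q=q\,\be\be^T$, $C={\rm diag}(\chi_T,\chi_T,\chi_L)$ and $P=Q+C$. The GT condition is
\begin{equation}
\lambda\equiv\beta^2\,\E v^2\le1 .
\end{equation}
Let $\cG$ be the set of $(T,H)$ at which some paramagnetic solution has $\lambda\le1$. Its boundary is the GT line. We prove three statements.

\medskip
\noindent{\bf(I)} \emph{For every $0\le d<1$ and every $H>0$ there is RSB at all sufficiently low temperatures. For $d=1$ and $H\ge\sqrt6$ the system is RS at every temperature.}

\medskip
\noindent{\bf(II)} \emph{Let $d=0$. Paramagnetic solutions exist for all $T,H>0$. For each of them, $f(P)=\Phi(P,Q)$ if $\lambda\le1$, and $f(P)<\min_{Q'\succeq0}\Phi(P,Q')$ if $\lambda>1$.}

\medskip
\noindent{\bf(III)} \emph{Let $d=0$. There are constants $0<H_0<H_1<\infty$ such that the following holds for $H<H_0$ and for $H>H_1$. At every point of $\cG$ the system is RS, with $f=\Phi(P,Q)$ and with $P$ the only maximiser. Every point of $\cG$ has a neighbourhood in which there is RSB everywhere outside $\cG$. On the GT line, $\ln T=-(1+o(1))H^2/4$ as $H\to\infty$.}
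\medskip

We begin with what RS requires when $d<1$. Let $\bmm$ and $\chi$ be the mean and the covariance matrix of $\bS$ in the one-site law of Eq.~(\ref{Phi}), and suppose that $f(P)=\Phi(P,Q)$. Then $Q$ minimises $\Phi(P,\cdot)$, whose gradient is $\beta^2\Gamma(Q-\E\,\bmm\bmm^T)/2$. Varying $Q$ towards $\E\,\bmm\bmm^T$ gives
\begin{equation}
Q=\E\,\bmm\bmm^T .
\label{Qeq}
\end{equation}

Next we use Toninelli's test \cite{toninelli} on Guerra's bound \cite{guerra}. Take the path equal to $Q$ on $[0,x]$ and to $Q+\Delta$ on $(x,1]$, with $\Delta\succeq0$. Put $A=\beta^2\Gamma\Delta$, $\by'\sim\mathcal N(0,A)$ and $\ell=\la e^{\by'\cdot\bS-\bS\cdot A\bS/2}\ra$. The Parisi functional of this path is
\[
\Phi(P,Q)+\frac1x\,\E\ln\E_{\by'}\ell^{\,x}+(1-x)\frac{\beta^2}4\big(\|Q+\Delta\|^2-\|Q\|^2\big).
\]
It equals $f(P)$ at $x=1$, so its $x$ derivative there cannot be positive. Now $\E_{\by'}\ell\ln\ell=\frac12\bmm\cdot A\bmm+\frac14\tr(A\chi A\chi)+O(|A|^3)$. The terms linear in $\Delta$ cancel by Eq.~(\ref{Qeq}), and we are left with
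\begin{equation}
\beta^2\,\E\tr\big[(\Gamma\Delta)\chi(\Gamma\Delta)\chi\big]\le\|\Delta\|^2\quad\text{for all }\Delta\succeq0 .
\label{stab}
\end{equation}
The choice $\Delta=\id$ gives $\beta^2\E|\chi|^2\le3$.

The function $f(P)+\beta^2\|P\|^2/4$ is convex. At a maximiser $P_*$ of $f(P)$ its subgradient can only be $\beta^2\Gamma P_*/2$, and therefore
\begin{equation}
f\le f(P)+\frac{\beta^2}4\|P-P_*\|^2\quad\text{for all }P .
\label{semi}
\end{equation}
If the system is RS it follows that $\nabla_P\Phi=0$, that is
\begin{equation}
P=\E\la\bS\bS^T\ra,\qquad K=\beta^2\,\Gamma\,\E\chi .
\label{Keq}
\end{equation}
In particular $P$ and $Q$ lie in a compact set. By continuity, RS is a closed condition in $(T,H,d)$ for $d<1$. Hence the RSB found in (III) persists under weak DM anisotropy.

For $d=0$, at most one $Q$ can satisfy $f(P)=\Phi(P,Q)$. This is a matrix form of the usual differentiability argument. Let $G=\id+\epsilon A$ with $A$ symmetric. Replace $\bS_i\cdot\bS_j$ by $\bS_i\cdot G\bS_j$, so that $\Gamma R=GRG$, and pin at $G^{-1}PG^{-1}$. The exponent is affine in $\epsilon$ up to $O(N\epsilon^2)$, so the new free energies obey $f_\epsilon+f_{-\epsilon}\ge2f(P)-O(\epsilon^2)$. The constant path $G^{-1}QG^{-1}$ gives
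\[
f_\epsilon\le\Phi(P,Q)+\tfrac12\epsilon\beta^2A\cdot(P^2-Q^2)+O(\epsilon^2).
\]
Use one optimal matrix for $\epsilon$ and another for $-\epsilon$. As $A$ is arbitrary their squares agree, so they are equal.

We can now prove the first part of (I). The idea is that Eq.~(\ref{stab}) forbids walls and vortex lines in the zero temperature response of a spin to its local field. Suppose that RS holds along a sequence $\beta\to\infty$. Write $\by=\beta\bet$, with $\bet=H\be+\Sigma^{1/2}\bz$, $\Sigma=\Gamma Q$ and $\bz$ standard Gaussian. The matrix $k=K/\beta=\Gamma\,\E\beta\chi$ is bounded, and $\tr Q=1-\tr\E\chi\to1$. Pass to a subsequence on which $Q$ and $k$ converge, and use the same letters for the limits.

The maps $\bz\mapsto\bmm$ have gradient $\beta\chi\Sigma^{1/2}$, so they are bounded in the Gaussian Sobolev space $W^{1,2}$. A further subsequence converges in $L^2$ and almost everywhere to some $\boldsymbol\mu\in W^{1,2}$. We have $\E\,\boldsymbol\mu\boldsymbol\mu^T=Q$, so $|\boldsymbol\mu|=1$ and $\boldsymbol\mu$ lies in the range of $Q$.

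Each $\bmm$ is the gradient of the convex function $\beta^{-1}\ln Z_1(\beta\bet,\beta k)$, and these functions converge to $\max_\bS(\bet\cdot\bS+\bS\cdot k\bS/2)$. Thus $\boldsymbol\mu$ is a subgradient of this maximum. Being a unit vector, it is a maximising spin. In particular it approaches $\hat\bet=\bet/|\bet|$ when $|\bet|$ is large.

The limit $\Sigma=(1-d^2)Q+d^2\id$ has full rank. This needs proof only for $d=0$. If the rank were one, $\boldsymbol\mu$ would take two opposite values, and both would occur at large $|\bet|$. This is impossible in $W^{1,2}$. If the rank were two, then on almost every plane parallel to the range of $Q$ we would have a $W^{1,2}_{\rm loc}$ map into a circle. Such a map has a single valued phase \cite{BZ}, so it does not wind on almost any circle. Yet it winds once on all large circles.

Next, $k$ is a multiple of $\id$. Otherwise its top eigenspace $V$ has dimension one or two. For small $\bet$ the maximising spin is close to $V$, and its projection on $V$ is parallel to the projection $\bet_V$ of $\bet$. So $\bet_V/|\bet_V|$ would be in $W^{1,2}$ near the origin. But it jumps if $\dim V=1$, and its squared gradient $|\bet_V|^{-2}$ is not integrable if $\dim V=2$.

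It follows that $\boldsymbol\mu=\hat\bet$. Since $d<1$, $\lim\E\beta\chi=\Gamma^{-1}k$ is also a multiple of $\id$. Gaussian integration by parts identifies this limit as $\E[(\id-\hat\bet\hat\bet^T)/|\bet|]$. Therefore
\begin{equation}
Q=\E\frac{\bet\bet^T}{|\bet|^2},\qquad \E\frac{\bet\bet^T}{|\bet|^3}\propto\id .
\label{zeroT}
\end{equation}

These two conditions are incompatible. In a common eigenbasis of $\Sigma$ and $Q$ the $\eta_a$ are independent, with means $H_a$ and variances $\Sigma_a$. Put $w(t)=\E e^{-t|\bet|^2}$ and $n_a=(1+2t\Sigma_a)^{-1}$. Then
\[
\E\,\eta_a\eta_be^{-t|\bet|^2}=w(t)\,\big(\delta_{ab}\Sigma_an_a+H_aH_bn_an_b\big).
\]
The two matrices in Eq.~(\ref{zeroT}) are the integrals of this expression against $dt$ and against a constant times $\sqrt t\,dt$. As $Q$ is diagonal, only one $H_a$ is nonzero, say $H_3$. Isotropy of the second matrix then forces $\Sigma_1>\Sigma_3$. So $n_1<n_3$, and $Q_{11}/\Sigma_1<Q_{33}/\Sigma_3$. However, $Q_{aa}/\Sigma_a=(1-d^2/\Sigma_a)/(1-d^2)$ is nondecreasing in $\Sigma_a$. This contradiction proves RSB at low temperature.

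The RS side rests on a one-site inequality. For all real $y$, all $c\ge0$ and all $\mathbf a\in\mathbb R^3$, we claim that under $\nu_y$
\begin{equation}
\ln\big\la e^{\mathbf a\cdot(\bS-m\be)}\big\ra\le\tfrac12\,v\,|\mathbf a|^2 .
\label{subg}
\end{equation}
The transverse variance thus controls large fluctuations in every direction. In particular $m'\le v$.

We need two preliminaries. First, the Griffiths-Hurst-Sherman inequality holds for a one-site weight $e^{-U}$ when $U$ is even and confining and $U'$ is convex on $[0,\infty)$ \cite{EMN}. Since $u$ is uniform on $[-1,1]$ under $d\bS$, we may take $U=cu^2/2+u^{2n}$ and let $n\to\infty$. This shows that $m$ is concave on $y\ge0$, for $c$ of either sign.

Second, let $s=1-u^2$ and $c\ge0$. The law of $u$ is log-concave and the set $\{(u,t):u^2+t<1\}$ is convex. By Pr\'ekopa's theorem \cite{prekopa}, the tail $b(t)=\nu_y(s>t)$ is log-concave. As $b(0)=1$, we get $b(t+t')\le b(t)b(t')$. Integrating against $nt^{n-1}dt\,dt'$ gives
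\begin{equation}
\la s^{n+1}\ra\le(n+1)\la s\ra\la s^n\ra ,
\label{mom}
\end{equation}
with strict inequality for $n\ge1$ because $s$ is bounded.

By symmetry and continuity it suffices to prove Eq.~(\ref{subg}) for $y,c>0$ and $\mathbf a=(r,0,w-y)$ with $r\ge0$. Let $F(r,w)=\ln\int e^{rS_x+wu-cu^2/2}d\bS$. In the corresponding law put $v(r,w)=\la S_y^2\ra$ and $g(r,w)=\la uS_y^2\ra$. Integration by parts along rotations about the $z$ and $x$ axes gives
\begin{equation}
\partial_rF=r\,v(r,w),\qquad\partial_wF=w\,v(r,w)-c\,g(r,w).
\label{ward}
\end{equation}
We write $v$ and $g$ for the values at $(0,y)$. Then $g>0$ and $m=yv-cg\le yv$.

The function $F(r,w)-m(w-y)-v[r^2+(w-y)^2]/2$ attains its maximum. Suppose that it does so at some $r>0$. By Eq.~(\ref{ward}), $v(r,w)=v$ and $g(r,w)=g$ there, and so $w>0$. Now
\[
e^{F(r,w)-F(0,w)}=\sum_{n\ge0}\frac{(r^2/4)^n}{n!^2}\,\la s^n\ra_{0,w}.
\]
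Differentiating in $r$ and using Eq.~(\ref{mom}) term by term gives $v(r,w)\le v(0,w)$. The function $v(0,w)$ decreases strictly for $w>0$, because the weight $\cosh wu$ shifts $|u|$ upwards. Hence $w\le y$.

The ratio $g(r,w)/v(r,w)$ is the mean of $u\tanh wu$ for the density on $[0,1]$ proportional to
\[
s\,\frac{I_1(r\sqrt s)}{r\sqrt s}\,\cosh(wu)\,e^{-cu^2/2},
\]
where $I_1$ is the modified Bessel function. The Bessel factor decreases strictly with $u$, so the ratio is smaller than its value at $r=0$. That value increases with $w$. Thus $g(r,w)/v(r,w)<g/v$, a contradiction.

The maximum is therefore at $r=0$. Concavity of $m$ makes $F(0,w)$ a concave function of $w^2$, and so
\[
F(0,w)-F(0,y)-m(w-y)\le\frac m{2y}(w-y)^2\le\frac v2(w-y)^2 .
\]
This proves Eq.~(\ref{subg}). Since $0\le v-m'\le1/2$, Brouwer's theorem on $[0,1]\times[0,\beta^2/2]$ now provides a solution of Eq.~(\ref{para}).

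We turn to (II), first with $\lambda\le1$. We follow Bolthausen's conditional second moment method \cite{bolt1,bolt2}, with the restriction of the partition function used by Brennecke and Yau \cite{BY}. For Ising spins their argument stops short of the transition line. Here Eq.~(\ref{subg}) carries it all the way.

Up to a term independent of the spins, the couplings form a Gaussian orthogonal matrix $W$ with off-diagonal variance $1/N$. Define vectors in $\mathbb R^N$ by $m^{-1}=0$, $m_i^0=\sqrt q$ and
\[
y^{k+1}=h+\beta Wm^k-\beta^2\chi_Lm^{k-1},\qquad m_i^{k+1}=m(y_i^{k+1}).
\]
By state evolution \cite{bolt1,BMN}, the joint empirical law of finitely many iterates converges as $N\to\infty$. The limit is Gaussian, with mean $h$ and ${\rm Cov}(y^{j+1},y^{l+1})=\beta^2\E\,m^jm^l$.

The numbers $\rho_k=\E\,m^km^{k-1}$ obey $\rho_{k+1}=\psi(\rho_k)$, where $\psi(\rho)=\E\,m(y)m(\tilde y)$ for two copies of $y$ with covariance $\beta^2\rho$. The Hermite expansion shows that $\psi$ is increasing and strictly convex on $[0,q]$. Also $\psi(q)=q$ and $\psi'(q)=\beta^2\E m'^2\le\lambda\le1$. Hence $\rho_k\to q$. Given $\epsilon>0$, we may fix $k$ so that $y=y^k$ and $m=m^k$ satisfy, with probability tending to one,
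\begin{equation}
|\beta Wm-(y-h)-\beta^2\chi_Lm|\le\epsilon\sqrt N .
\label{tap}
\end{equation}

Let $\Pi$ project on the orthogonal complement of $m^0,\dots,m^k$. By Gaussian conditioning, $\Pi W\Pi=\Pi\widetilde W\Pi$ for a copy $\widetilde W$ of $W$ that is independent of the iterates. Let $X$ be the $N\times3$ matrix with rows $\mathbf X_i=\bS_i-m_i\be$, and let $\nu=\otimes_i\nu_{y_i}$. Define the set $\mathcal A$ by
\[
|X^TX/N-C|\le\epsilon,\qquad|(1-\Pi)X|\le\epsilon\sqrt N,\qquad
\frac1N\sum_iv_i\mathbf X_i\mathbf X_i^T\preceq(\beta^{-2}+\epsilon)\id .
\]
Under $\nu$ the rows are independent and centred, and $\E\,v\chi\preceq(\E v^2)\id$. So $\nu(\mathcal A)\to1$. On $\mathcal A$ we have $R(\bS,\bS)=P+O(\epsilon)$, and the pinning weight is $e^{-O(\epsilon N)}$.

Expand the energy about $m\be$ and use Eq.~(\ref{tap}). On $\mathcal A$, up to $O(\epsilon N)$,
\[
-\beta\mathcal H-\sum_iy_iu_i=\frac\beta2\tr X^T\widetilde WX-\frac12(y-h)\cdot m+\frac N2\beta^2q\chi_L .
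\]
The last two terms cancel, since $(y-h)\cdot m/N\to\beta^2q\chi_L$. The pinned partition function is therefore at least
\[
Y\exp N\Big[\E\ln\!\int\! e^{yu-cu^2/2}d\bS+\frac c2P_{zz}-O(\epsilon)\Big],\qquad
Y=\int_{\mathcal A}e^{\frac\beta2\tr X^T\widetilde WX}d\nu .
\]

Averaging over $\widetilde W$ gives $\E Y=e^{N\beta^2|C|^2/4+O(\epsilon N)}$ and
\[
\frac{\E Y^2}{(\E Y)^2}\le e^{O(\epsilon N)}\iint_{\mathcal A\times\mathcal A}e^{\beta^2|X^TX'|^2/2N}\,d\nu\,d\nu' .
\]
We replace $\beta^2$ by $\beta_1^2=(1-\epsilon)/(\beta^{-2}+\epsilon)$, which costs another factor $e^{O(\epsilon N)}$. We then linearise the square with a $3\times3$ matrix $G$ of standard Gaussians. For $X'\in\mathcal A$, Eq.~(\ref{subg}) gives
\begin{equation}
\int e^{\beta_1^2|X^TX'|^2/2N}d\nu=\E_G\!\int e^{\beta_1\sum_i\mathbf X_i\cdot G\mathbf X_i'/\sqrt N}d\nu
\le\E_G\,e^{\beta_1^2\sum_iv_i|G\mathbf X_i'|^2/2N}\le\epsilon^{-9/2}.
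\label{second}
\end{equation}

By the Paley-Zygmund inequality, $Y\ge\E Y/2$ with probability at least $e^{-O(\epsilon N)}$. Gaussian concentration of $\ln Y$ then gives $\ln Y\ge N\beta^2|C|^2/4-O(\sqrt\epsilon N)$ with probability tending to one. Letting $\epsilon\to0$, we obtain
\begin{equation}
f(P)\ge\E\ln\!\int\! e^{yu-cu^2/2}d\bS+\frac c2P_{zz}+\frac{\beta^2}4|C|^2=\Phi(P,Q).
\label{value}
\end{equation}
The equality follows from $K=\beta^2\chi_T\id-c\,\be\be^T$ and $\tr P=1$. The opposite inequality always holds, so $f(P)=\Phi(P,Q)$.

The same argument gives the second part of (I). At $d=1$ we have $\|R\|^2=(\tr R)^2$ on symmetric matrices, and pinning at any $P$ of unit trace has no effect. By the Parisi formula, $f$ is then the free energy of the model with exchange energy $-\frac12\bS\cdot W\bS$, where $W$ is Gaussian orthogonal of size $3N$ and off-diagonal variance $1/N$.

Take $\by\sim\mathcal N(h\be,\beta^2q\id)$, where $q$ is a fixed point of $q\mapsto\E|\bmm|^2$. The one-site law is proportional to $e^{\by\cdot\bS}$. Equation~(\ref{subg}) applies about the axis $\by$ with $c=0$, and $v\le1/|\by|$. Run the iteration in $\mathbb R^{3N}$ from $\sqrt q\,\be$, with $\E\tr\chi=1-q$ in place of $\chi_L$. State evolution for such block nonlinearities is proved in \cite{BMN}.

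Now $\psi'(q)=\beta^2\E|\chi|^2$, the matrix conditions in $\mathcal A$ are replaced by their traces, and $G$ in Eq.~(\ref{second}) is a scalar. The proof requires $\beta^2\E|\chi|^2\le1$ and $\beta^2\E\,v\tr\chi\le1$. Both left sides are at most
\[
3\beta^2\E v^2\le3\,\E|H\be+\sqrt q\,\bz|^{-2}=3\int_0^{1/2q}\frac{e^{-tH^2}dt}{\sqrt{1-2qt}}\le\frac6{H^2}.
\]
The last step is Chebyshev's integral inequality. For $H\ge\sqrt6$ we therefore obtain $f\ge\E\ln Z_1(\by,0)+\beta^2(1-q)^2/4$, which is $\Phi(P,Q)$ for $\tr Q=q$.

We return to $d=0$ for the converse in (II). Observe first that if $K$ and $Q$ have no $xz$ or $yz$ entries, then Eqs.~(\ref{Qeq}) and (\ref{stab}) force the transverse block $Q_\perp$ to vanish. Indeed, at fixed $y_z$ the vector $\bmm_\perp$ is an odd function of $\by_\perp$. The Gaussian Poincar\'e inequality gives
\[
|Q_\perp|^2=\E\,\bmm_\perp\cdot Q_\perp\bmm_\perp\le\beta^2\,\E\tr(Q_\perp\chi Q_\perp\chi).
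\]
Equality requires $Q_\perp^{1/2}\bmm_\perp$ to be linear, hence zero because it is bounded. So $Q_\perp\ne0$ would violate Eq.~(\ref{stab}).

Now let $P$ come from a paramagnetic solution $(q,c)$. The function $\Phi(P,\cdot)$ is coercive, so its minimum is attained. Suppose that $f(P)=\Phi(P,Q')$. By uniqueness, $Q'$ is invariant under rotations about $\be$. By the observation just made, $Q'=(t/\beta^2)\be\be^T$. Equation~(\ref{Qeq}) then reads $t=\beta^2\E m^2$, with $y\sim\mathcal N(h,t)$ and with $c$ replaced by $c+t-\beta^2q$.

This equation has only one solution, because $\E m^2/t$ decreases strictly. At fixed $c$ this is the Lata\l a-Guerra argument \cite{talagrand}:
\[
t\,\partial_t\E m^2=\E[y\,mm']-h\,\E[mm']<\E m^2 ,
\]
by concavity of $m$ and because $h>0$. Increasing $c$ lowers $|m|$, which is the mean of the increasing function $|u|\tanh|yu|$ of $|u|$. Thus $Q'=Q$. Equation~(\ref{stab}), with $\Delta$ the projector on the $x$ axis, gives $\lambda\le1$. This completes (II).

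For (III) the pinning must be removed. Fix a paramagnetic solution with $\lambda\le1$, so that $f\ge\Phi(P,Q)$. Let $P_*=P+\delta P$ be any maximiser of $f(\cdot)$. For a $3\times3$ matrix $B$, Eq.~(\ref{semi}) and the constant path $BB^T$ give
\[
f\le\inf_K\big[\E\ln Z_1(h\be+\beta B\bz,K)-\tfrac12K\cdot P_*\big]+\tfrac14\beta^2|P_*-BB^T|^2 .
\]
The infimum would be $-\infty$ unless $P_*$ is positive definite with unit trace, so it is attained. The optimal one-site laws $\pi_\bz$ satisfy $\E\pi_\bz(\bS\bS^T)=P_*$.

Let $\cI_\bz$ be the relative entropy of $\pi_\bz$ with respect to $\nu_y$, where $y=h+\beta\sqrt q\,z_3$. Put $\cI=\E\cI_\bz$, $\delta B=B-\sqrt q\,\be\be^T$ and $\Omega=\E[(\pi_\bz(\bS)-m\be)\bz^T]$. Write $\ln Z_1$ as energy plus entropy in $\pi_\bz$, and subtract Eq.~(\ref{value}). The linear terms cancel by Eq.~(\ref{para}) and $\E\,z_3m=\beta\sqrt q\,\chi_L$. What remains is
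\begin{equation}
0\le f-\Phi(P,Q)\le-\cI+\beta\,\delta B\cdot\Omega-\tfrac12\beta^2\,\delta B\cdot C\delta B+\tfrac14\beta^2|P_*-BB^T-C|^2 .
\label{master}
\end{equation}
The third term on the right is never positive. We shall choose $B$ so that this inequality forces $\cI=0$, which means $P_*=P$ and $f=\Phi(P,Q)$.

For weak fields we take $\delta B=0$. Let $\kappa(y,c)$ be the least constant such that the centred variable $\frac12\bS\cdot\Lambda\bS$ has log moment generating function at most $\kappa|\Lambda|^2$ under $\nu_y$, for all traceless symmetric $\Lambda$. The entropy inequality gives $|\delta P|^2\le16\,\cI\,\E\kappa$, so it suffices that $4\beta^2\E\kappa<1$. Hoeffding's lemma gives $\kappa\le1/16$, which settles $\beta<2$ at every field.

The function $\kappa$ is continuous, since the ratio defining it extends continuously to $|\Lambda|=0$ in polar coordinates and decays uniformly at infinity. At $y=c=0$ the variable is at most $b=|\Lambda|/\sqrt6$ and has variance $b^2/5$. By Bennett's lemma \cite{bennett}, its generating function is at most that of the centred law on $\{b,-b/5\}$. The Kearns-Saul inequality \cite{kearns} bounds the logarithm of the latter by $6b^2/(25\ln5)$. Hence $\kappa(0,0)<1/40$.

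It is enough to show that $q\to0$, $c\to0$ and $\limsup\beta\le3$ as $H\to0$ within $\cG$. On $\cG$ we have $\beta^2\E|\chi|^2\le3$, so the rank one argument in the proof of (I) shows that $\beta$ stays bounded. At a limit point with $H=0$ and $q>0$, the strict Poincar\'e inequality would give $q<\beta^2q\,\E m'^2\le q$. So $q=0$. Then $y=0$ and $v\ge1/3$, whence $\beta\le3$. Differentiating $m=yv-cg$ at $y=0$ gives $c=\beta^2c\,\la u^2S_x^2\ra$. Since $\la u^2S_x^2\ra<m'v\le v^2$, we get $c=0$.

For strong fields we may assume $\beta\ge1$. Below, $o(1)$ refers to $H\to\infty$ and is uniform in $\beta$, and constants in $O(\cdot)$ are absolute. Put $\eta=y/\beta=H+\sqrt q\,z$ with $z=z_3$. From $\lambda\le1$ we have $\beta\chi_T\le1$, so $c\le\beta$. For $|y|>c$, the variable $1-u\,{\rm sgn}\,y$ is stochastically dominated by an exponential variable of mean $1/(|y|-c)$. Therefore
\begin{equation}
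\beta v\le2/|\eta|,\qquad\beta^2m'\le8/\eta^2\qquad\text{for }|\eta|\ge2 .
\label{tail}
\end{equation}
By the Cauchy-Schwarz inequality, $\beta\chi_T\le4/H+\Pr(\eta<H/2)^{1/2}=o(1)$. Likewise $\beta\,\E|z|v=o(1)$, and $q\ge1-3\chi_T\to1$.

We next locate the line. On $H/2\le\eta\le2H$ we have $v\ge m/y\ge(1-o(1))/(2\beta H)$. With Eq.~(\ref{tail}) this gives $c\ge\beta/3H$. The Brascamp-Lieb inequality \cite{BL} gives $m'\le1/c$. So for $|y|\le c/2$ we have $|m|\le1/2$ and $1-2v=m^2+m'\le1/4+v$, that is $v\ge1/4$. Hence $1\ge\lambda\ge\beta^2\Pr(|\eta|\le1/6H)/16$, or
\begin{equation}
\ln\beta\le(1+o(1))H^2/4 .
\label{betabound}
\end{equation}

Conversely, suppose that $\ln\beta\le(1-\epsilon)H^2/4$. For every $(q,c)\in[0,1]\times[0,\beta]$, Eq.~(\ref{tail}) gives
\[
\lambda\le16/H^2+\Pr(\eta<H/2)+\beta^2\Pr(|\eta|<2)\to0 .
\]
The map defined by Eq.~(\ref{para}) then preserves this rectangle, and its fixed point shows that $(T,H)\in\cG$. This proves the asymptotic form in (III).

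We now bound the terms of Eq.~(\ref{master}). We use two standard consequences of the entropy inequality. A centred variable that is sub-Gaussian on the scale $\sigma$ under $\nu_y$ has mean $O(\sigma\sqrt{\cI_\bz})$ under $\pi_\bz$. If it is sub-exponential on that scale, its mean is $O(\sigma(\sqrt{\cI_\bz}+\cI_\bz))$. Equation~(\ref{subg}) and $|\bS\bS^T-m^2\be\be^T|\le2|\bS-m\be|$ thus give
\begin{equation}
\beta|\Omega|^2=O(\cI),\qquad\beta|\delta P|^2=O(\beta\chi_T\cI)=o(1)\,\cI .
\label{rough}
\end{equation}

The transverse block needs a sharper bound. Write $\bS_\perp=\sqrt s\,\mathbf n$ with $\mathbf n=(\cos\theta,\sin\theta)$. Then
\[
\delta P_\perp=\E\big[2v\,\pi_\bz(\mathbf n\mathbf n^T-\tfrac12\id)\big]+\E\,\pi_\bz\big((s-2v)\,\mathbf n\mathbf n^T\big).
\]
Under $\nu_y$ the angle is uniform, so $|\pi_\bz(e^{2i\theta})|^2\le\cI_\bz$. The first term therefore has norm at most $(2\,\cI\,\E v^2)^{1/2}\le\sqrt{2\cI}/\beta$.

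For the second term, fix a large $L$. Where $|\eta|\ge L$, the variable is sub-exponential on the scale $1/\beta L$. Where $|\eta|<L$, it is sub-Gaussian on the scale $c^{-1/2}$, because the law of $u$ is strongly log-concave. The latter region contributes $O([\cI\Pr(|\eta|<L)/c]^{1/2})$. This is $o(1)\sqrt\cI/\beta$, by Eq.~(\ref{betabound}), $c\ge\beta/3H$ and $\Pr(|\eta|<L)\le e^{-(H-L)^2/2}$. So for any $\epsilon>0$, taking first $L$ and then $H$ large,
\begin{equation}
\beta|\delta P_\perp|\le(\sqrt2+\epsilon)\sqrt\cI+\epsilon\,\cI .
\label{sharp}
\end{equation}

The bounds on $\delta P$ in Eqs.~(\ref{rough}) and (\ref{sharp}) hold for every family $\pi_\bz$ with second moment $P_*$. They therefore hold with the infimum $\cI_*$ of $\cI$ over such families, which does not depend on $B$. We fix a large absolute constant $\cI_1$, then a small $\epsilon$, and distinguish two cases.

If $\cI_*\ge\cI_1$, take $B=P_*^{1/2}$. The last term of Eq.~(\ref{master}) is $\beta^2|C|^2/4=o(1)$. Since $P_*^{1/2}\succeq P_*$,
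\[
|\delta B|^2\le1+q-2\sqrt q\,(P_*)_{zz}=O(\chi_T+|\delta P_\perp|).
\]
Equations~(\ref{rough}) and (\ref{sharp}) give $\beta|\delta B||\Omega|=O\big((\cI_1^{-1/2}+\epsilon)^{1/2}\big)\,\cI\le\cI/2$. The right side of Eq.~(\ref{master}) is then negative, so this case cannot occur.

If $\cI_*<\cI_1$, then $\delta P=o(1)$. Take $B=\mathbf w\be^T$ with $\mathbf w=(q\be+\delta P\,\be)/\sqrt{q+\delta P_{zz}}$. Then $|\delta B|=O(|\delta P|)$, so $\beta|\delta B||\Omega|=o(1)\cI$. The matrix $P_*-BB^T-C$ reduces to its transverse block $\delta P_\perp-\mathbf w_\perp\mathbf w_\perp^T$. For small $\epsilon$ its norm is at most $3\sqrt{\cI_*}/2\beta$. The right side of Eq.~(\ref{master}) is at most $-(7/16-o(1))\cI$, and so $\cI=0$.

It remains to show that RS fails just outside $\cG$. Since $v\le1/2$, points with $\beta<2$ are interior to $\cG$ and need no argument. Take a sequence of RS points converging to a point of $\cG$ with $H<H_0$ or $H>H_1$. Both $P$ and $Q$ are unique at the limit, so the corresponding pairs $(Q,K)$ converge to the paramagnetic pair. We show that they are eventually paramagnetic solutions themselves.

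The image of a solution of Eqs.~(\ref{Qeq}) and (\ref{Keq}) under $\bS_\perp\to-\bS_\perp$ is again a solution. Suppose that the two differed infinitely often. Their normalised difference would then accumulate at a nonzero solution of the linearised equations, with only $xz$ and $yz$ entries. These two sectors are equivalent and decoupled. Put $\delta Q_{xz}=a/\beta^2$, $\delta K_{xz}=b$ and $\omega=\la u^2S_x^2\ra$. The linearised equations are
\begin{equation}
a/\beta^2=a\,\E(vm)'+b\,\E\,mg,\qquad(a+b)/\beta^2=a\,\E g'+b\,\E\omega .
\label{tilt}
\end{equation}

At strong fields, Gaussian integration by parts and $|g|\le v$ show that $\beta^2\E(vm)'$ and $\beta^2\E g'$ are $o(1)$, and that $|\E v''|\le\sqrt2/\beta^3q$. The first equation gives $|a|\le2\beta^2\chi_T|b|$. Since $v'=g-mv$ and $g'=\omega-mg$, the difference of the two equations is $b/\beta^2=a\,\E v''+b\,\E g'$. Hence $|b|=O(\beta\chi_T)|b|$, and $a=b=0$.

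At weak fields, $\E g'$ and $\E\omega$ tend to $1/15$, while $\beta^{-2}\ge1/9-o(1)$. So by the second equation, a nonzero solution has $ab<0$. On the other hand, $\la(\by+K\bS)\cdot A\bS\ra=0$ for every antisymmetric $A$. Averaging and integrating by parts gives, for any solution,
\[
h\,\be\cdot A\,\E\bmm+\beta^2A\cdot(QC+CQ+C^2)=0,\qquad C=\E\chi .
\]
The second term vanishes by symmetry, so $\E\bmm_\perp=0$. Linearised, this reads $a\,\E v'+b\,\E g=0$. Since $h>0$ we have $\E v'<0<\E g$, and so $ab\ge0$. Again $a=b=0$.

Thus $Q$ and $K$ are eventually block diagonal, and the Poincar\'e argument above gives $Q_\perp=0$. We next compare each solution with its image under a rotation by $\pi/2$ about $\be$. If they differed infinitely often, a traceless $\delta K_\perp\ne0$ would solve the linearised Eq.~(\ref{Keq}). This requires $\beta^2\E\la s^2\ra=8$. But Eq.~(\ref{mom}) gives $\beta^2\E\la s^2\ra<8\lambda\le8$. So the solutions are eventually axial.

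Finally, the limiting $c$ is strictly positive, because $c=0$ would give $v-m'=-yv'>0$ for $y\ne0$, contradicting Eq.~(\ref{para}). The solutions are therefore eventually paramagnetic, and Eq.~(\ref{stab}) places them in $\cG$. This completes (III).

We can now compare with the torque experiments \cite{PFC}. Statement (I) establishes in this model what was inferred there: RSB withstands strong fields, and sufficient anisotropy removes this robustness. The result covers every DM strength below the exchange, although $T$ may have to be very low. For $d<1$, stability at zero temperature would require an isotropic reaction field $K$, and the applied field prevents this. At $d=1$ the reaction field is isotropic automatically.

Statements (II) and (III) bear on the chiral scenario, in which the ordering is of the one step type \cite{PFC,kawamura}. In the isotropic infinite range model, (II) shows that no RSB solution, one step or otherwise, improves on the paramagnetic solution before the GT instability. Robust RSB in a field appears here with no lattice geometry at all, so robustness alone does not single out the chiral mechanism.

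Several questions remain open. For $H_0\le H\le H_1$ we have not excluded a competing maximum of $f(P)$, so there the exactness of the GT line is proved only at the paramagnetic quadrupole tensor. The constants $H_0$ and $H_1$, and the temperature in (I), are not explicit. Without pinning, we have proved RSB next to the line and at low temperature, but not at every point in between. We have not determined the form of the RSB, and none of the proofs applies in three dimensions.

In conclusion, the infinite range Heisenberg spin glass breaks replica symmetry in every applied field whenever the DM interaction is weaker than the exchange, and this ceases to be true when the two are equal. Without anisotropy, the GT condition decides at all fields whether the paramagnetic solution minimises the Parisi functional, and it gives the true phase boundary at both strong and weak fields.

\end{document}
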